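\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\x}{\times}
\newcommand{\til}{\widetilde}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Spectral gap and Riesz transform]{Spectral gap, isoperimetry and Riesz transform on Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Cartan--Hadamard manifold of dimension $n$ and $\Delta$ its positive Laplacian. We show that for every $n\geq4$ it can happen that $\Delta$ has a spectral gap while the Cheeger constant of $M$ is zero. More generally, the set of $p$ for which $\|f\|_p\leq C\|df\|_p$ holds on $M$ can be any open or closed half-line in $[1,\infty)$.

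We also show that the reverse Riesz inequality $\|\Delta^{1/2}f\|_p\leq C\|df\|_p$ can fail on $M$ for all $1<p<2$. One example has sectional curvature at most $-1$. Another has curvature decay arbitrarily close to quadratic and volume growth arbitrarily close to Euclidean, which is optimal in both respects. The examples are built from manifolds that are conic at infinity, by deforming the cross-section.
\end{abstract}
\maketitle

\section{Introduction}

Our setting is a Cartan--Hadamard manifold $(M,g)$, that is, a smooth, complete, simply connected Riemannian manifold with sectional curvature $K\leq0$. We write $n$ for its dimension, $r$ for the distance to a base point $o$, and $\Delta$ for the positive Laplacian. We are interested in whether the sign of the curvature ties the low energy behaviour of $\Delta$ to the $L^p$ norms of the differential.

The simplest quantities to compare are
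\[
\mu_p(M)=\inf\big\{\|df\|_p/\|f\|_p\ ;\ 0\neq f\in C_c^\infty(M)\big\},\qquad 1\leq p<\infty .
\]
Here $\mu_1$ is the Cheeger constant $\inf_E\Vol(\pl E)/\Vol(E)$ and $\mu_2^2$ is the bottom of the spectrum of $\Delta$. By H\"older's inequality $p\mu_p$ is nondecreasing in $p$, so the set
\[
I(M)=\{p\geq1\ ;\ \mu_p(M)>0\}
\]
is empty or a half-line. Yau \cite{Ya} showed that $\mu_1\geq n-1$ if $K\leq-1$. Buser \cite{Bu} showed that $\mu_2>0$ implies $\mu_1>0$ on every complete noncompact manifold with Ricci curvature bounded below. For a recent criterion for $\mu_1>0$ on Cartan--Hadamard manifolds, see Peteranderl \cite{Pe}. Our first result is that nonpositive curvature puts no further restriction on $I(M)$.

\begin{theo}\label{gap}
Let $n\geq4$, let $I=[p_0,\infty)$ or $I=(p_0,\infty)$ with $1\leq p_0<\infty$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is an $n$-dimensional Cartan--Hadamard manifold $M$ with $K\geq-\omega(r)$ such that
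\[
\mu_p(M)>0\iff p\in I .
\]
In particular, there are Cartan--Hadamard manifolds with a spectral gap and vanishing Cheeger constant.
\end{theo}

Next consider the Riesz transform $T=d\Delta^{-1/2}$. Strichartz \cite{Str} asked on which complete manifolds the norms $\|df\|_p$ and $\|\Delta^{1/2}f\|_p$ are equivalent. One half of this is the boundedness of $T$ on $L^p$, and the other is the reverse inequality
\begin{equation}\label{RR}
\|\Delta^{1/2}f\|_p\leq C\|df\|_p,\qquad f\in C_c^\infty(M).
\end{equation}
By duality, \eqref{RR} follows from the boundedness of $T$ on $L^{p'}$. Chen, Jiang, Li and Li \cite{CJLL} have proved the conjecture of Coulhon and Duong \cite{CD} that $T$ is bounded for $1<p\leq2$ on every complete manifold. Thus \eqref{RR} always holds for $p\geq2$.

For $p>2$ the boundedness of $T$ is fragile. On asymptotically conic manifolds, Guillarmou and Hassell \cite{GH1,GH2} derived its exact range from the low energy resolvent. The range depends on the number of ends and the spectrum of the cross-section and, when a potential is added, on the zero modes. The reverse inequality is much more robust. It holds for all $1<p<\infty$ under volume doubling and the $L^1$ Poincar\'e inequality \cite{AC}, and on all asymptotically conic manifolds of dimension at least three, whatever the cross-section (see \cite{DR,He}). It fails for $p<2$ on certain fractal-like manifolds \cite{CCFR}.

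On Cartan--Hadamard manifolds, Lohou\'e \cite{Lo} proved both halves assuming a spectral gap and bounds on the curvature and two of its derivatives. Arhancet \cite[Conjecture 7.7]{Ar} has made a conjecture which would give \eqref{RR} under a negative upper curvature bound alone. We know of no earlier Cartan--Hadamard manifold on which \eqref{RR} fails.

\begin{theo}\label{Riesz}
Let $n\geq4$ and let $\omega$ be as in Theorem~\ref{gap}. For each of the following conditions, there is an $n$-dimensional Cartan--Hadamard manifold which satisfies it and on which \eqref{RR} fails for every $1<p<2$:
\begin{itemize}
\item[(i)] $\Delta$ has a spectral gap and $K\geq-\omega(r)$;
\item[(ii)] $K\leq-1$;
\item[(iii)] $|K|\leq\omega(r)r^{-2}$, and $\Vol B(o,r)\leq\omega(r)\Vol B_{\rr^n}(0,r)$ for all $r>0$.
\end{itemize}
In case {\rm(i)}, the inequality $\|\Delta^sf\|_p\leq C\|df\|_p$ fails for every $s>0$ and $1<p<2$.
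\end{theo}

Together with \cite{CJLL}, which is not used in our proofs, this gives both ranges exactly. On these manifolds, for $1<p<\infty$,
\[
T\in\mathcal L(L^p(M),L^p(M;T^*M))\iff p\leq2,\qquad \eqref{RR}\text{ holds}\iff p\geq2 .
\]

\begin{remark}
The function $\omega$ cannot be taken bounded. For Theorem~\ref{gap} this is Buser's theorem, and for Theorem~\ref{Riesz}(i) it follows from Bakry's estimates \cite{Ba}. In (iii), either bound with constant $\omega$ already implies \eqref{RR} for $1<p<2$. Indeed, if $|K|\leq Cr^{-2}$, then \cite[Theorem A]{He} gives \eqref{RR} up to a term $\|f/(1+r)\|_p$, which Hardy's inequality absorbs. If $\Vol B(o,r)\leq Cr^n$, then $M$ is Ahlfors regular by volume comparison and its balls are contractible. It therefore satisfies the $L^1$ Poincar\'e inequality by Semmes' theorem \cite{Se}, and \cite{AC} applies.
\end{remark}

\begin{remark}
The construction needs a cross-section of dimension at least three. We make no claim about $n=2,3$.
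\end{remark}

Let us describe the proof. Surfaces modelled on graphs can have $\mu_2$ much larger than $\mu_1$; the use of such surfaces in this subject goes back to Buser \cite{Bu2}. We would like to place a cone over such a surface, times a flat factor, inside $M$. Singular cones of nonpositive curvature are easy to produce, and singular spaces violating linear filling inequalities have been constructed by Stadler \cite{Sta}. Smoothness, however, is a real constraint. For example, the barycentre argument (see \cite{Gr}) shows that a smooth Cartan--Hadamard manifold cannot contain a family of expanders.

In Section~\ref{sec:def} we show that a cone can be capped off smoothly if its cross-section is reached by a path of metrics with $K\leq1$ along which lengths hardly decrease. In Section~\ref{sec:op} we realize two operations on totally geodesic surfaces by such paths. The key one replaces a surface by its double along a sparse family of closed geodesics. In Section~\ref{sec:net} we iterate them to get surfaces which branch like a binary tree at an arbitrarily small scale. The theorems are deduced in Sections~\ref{sec:gap} and~\ref{sec:riesz}.

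Throughout, $n\geq4$ is fixed, and $C,c$ denote positive constants depending only on $n$ and $p$ unless stated otherwise.

\section{Deformations of the cross-section}\label{sec:def}

A \emph{deformation} is a smooth family of metrics $(h_s)_{0\leq s\leq1}$ which is independent of $s$ outside a compact set. It is \emph{admissible} if every $h_s$ has $K<1$. Its \emph{loss} is $\int_0^1\beta(s)\,ds$, where $\beta(s)$ is the least nonnegative number such that
\[
\pl_sh_s\geq-2\beta(s)h_s .
\]
The loss does not depend on the parametrization. After being made stationary near their endpoints, deformations can be concatenated, and their losses add. A deformation of loss less than $\eta$ can also be reparametrized so that $\beta<\eta$ everywhere.

\subsection{Filling a cone}
The next lemma is a variant of the warping argument of Farrell and Jones \cite{FJ}. What matters here is that the cross-section is dilated by a factor depending only on the loss.

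\begin{lem}\label{cone}
Let $(h_s)$ be a deformation on $S^{n-1}$ with $K\leq1$ and loss less than $\eta$. Then $(0,\infty)\x S^{n-1}$ carries a metric $dr^2+g_r$ with $K\leq0$ such that, for some constant $r_*$,
\[
g_r=r^2h_0\ \text{ for }r\leq1,\qquad g_r=e^{2\eta}(r-r_*)^2h_1\ \text{ for large }r .
\]
\end{lem}

\begin{proof}
Assume $h_s$ is stationary near $s=0,1$. Choose a smooth function $b$, also stationary there, with $b(0)=0$, $b'\geq\beta$ and $b(1)<\eta$. Set $k_s=e^{2b(s)}h_s$, extended as a constant family for $s\leq0$ and for $s\geq1$. Then $k_s$ has $K\leq1$, and $B=\frac12k_s^{-1}\pl_sk_s\geq0$. Fix $\theta>0$ with $b(1)+3\theta<\eta$. For small $\eps>0$ and $1\leq r\leq e^{1/\eps}$ put
\[
g_r=\phi(r)^2k_{\eps\log r},\qquad \phi(r)=e^\theta r^{1+\eps\theta}.
\]
The level sets of $r$ have shape operator $S=r^{-1}(1+\eps(\theta+B))$. Let $X,Y$ be orthonormal and tangent to a level set. The Gauss, Riccati and Codazzi equations give
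\begin{gather*}
r^2K(X,Y)\leq e^{-2\theta}-1,\qquad r^2R(Y,X,X,\pl_r)=O(\eps),\\
r^2K(X,\pl_r)=-r^2\langle(\pl_rS+S^2)X,X\rangle\leq-\eps\theta+O(\eps^2),
\end{gather*}
with constants independent of $r$ and $\eps$. Every $2$-plane is spanned by vectors $X$ and $Y\cos\alpha+\pl_r\sin\alpha$ of this kind. Its curvature times $r^2$ is at most
\[
-(1-e^{-2\theta})\cos^2\alpha+O(\eps)|\cos\alpha\sin\alpha|-\tfrac12\eps\theta\sin^2\alpha ,
\]
which is negative for small $\eps$.

On this interval $1<\phi'<e^{3\theta}$. Extend $\phi$ to a smooth convex function with slope $1$ for $r\leq1/2$ and slope $e^{\eta-b(1)}$ for large $r$. Outside the interval, and where $\phi>0$, the metric is a warped product with $\phi''\geq0$ and $\phi'\geq1$, so it has $K\leq0$ \cite{BO}. Finally translate $r$ so that $\phi(0)=0$, and dilate.
\end{proof}

We call a metric $h$ on $S^{n-1}$ \emph{fillable} if $\rr^n$ has a Cartan--Hadamard metric, written $dr^2+g_r$ in polar coordinates and Euclidean near $0$, which for $r\geq r_1$ equals
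\begin{equation}\label{conic}
dt^2+t^2h,\qquad t=r-r_* .
\end{equation}
The ball $\{r\leq r_1\}$ is the \emph{core}. By rescaling, $r_1$ and $|r_*|$ can be made as small as we wish without changing $h$.

If $h_0$ in Lemma~\ref{cone} is fillable, then so is $e^{2\eta}h_1$: insert a large dilate of the metric of the lemma in the conic end. Starting from the round metric, we see that all sufficiently large multiples of any metric $h$ are fillable. Indeed, one first dilates the round metric by a large factor and then interpolates linearly with the same multiple of $h$.

\subsection{The cost of a surface}
Put $\kappa=1/100$. A \emph{flat geodesic} on a surface is a simple closed geodesic with a neighbourhood isometric to its product with an interval.

Let $\Sigma_0$ be a $2$-sphere containing a flat geodesic. Let $S'$ be a point if $n=4$, and otherwise the sphere $S^{n-4}$ with a metric that is flat on some open set. Since $S^2\x S'$ embeds in $S^{n-1}$ as a two-sided hypersurface, some metric $h^0$ on $S^{n-1}$ contains an open set isometric to $\Sigma_0\x(-1,1)\x S'$. After dilating everything we may assume that $h^0$ is fillable, that it has $K<\kappa$, and that the flat geodesic has length $2\ell$ with $\ell\geq100$. These data are now fixed.

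For a closed Riemannian surface $\Sigma$, consider the admissible deformations of $\Sigma_0\x\rr$ whose final metric contains an open set isometric to $\Sigma\x J$ for some open interval $J$. Let $\cost(\Sigma)\in[0,\infty]$ be the infimum of their losses. The length of $J$ is irrelevant, because the deformation
\begin{equation}\label{stretch}
g_\Sigma+(1+s\chi(z))^2dz^2,\qquad 0\leq\chi\in C_c^\infty(J),
\end{equation}
stretches $J$ at will and has zero loss. In one dimension less, \eqref{stretch} inserts a flat cylinder of any height along a flat geodesic. We call this \emph{grafting}.

\begin{lem}\label{slow}
If $(g_s)$ is an admissible deformation of a closed surface $\Sigma$, with loss $\eta$, then $\cost(\Sigma,g_1)\leq\cost(\Sigma,g_0)+\eta$.
\end{lem}

\begin{proof}
Given $\eta'>\eta$, parametrize $g_s$ so that $\beta<\eta'$. Let $\chi\in C_c^\infty((-1,1);[0,1])$ equal $1$ near $0$. Stretch $J$ to $(-Z,Z)$ and use the deformation $g_{s\chi(z/Z)}+dz^2$. Its loss is at most $\eta'$. For large $Z$ it is locally $C^2$-close to a product, hence admissible.
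\end{proof}

The following is a simple case of Gromov's local flexibility principle, see \cite{BH}.

\begin{lem}\label{collar}
Let $h$ be a metric with $K<\kappa'$, where $\kappa'>0$, and let $H$ be a closed, two-sided, totally geodesic hypersurface. There is a deformation of $h$ with $K<\kappa'$ which does not change the metric along $H$ and ends at a metric that is a product near $H$. It can be chosen supported arbitrarily near $H$, with arbitrarily small loss, and arbitrarily $C^0$-close to $h$.
\end{lem}

\begin{proof}
In Fermi coordinates $h=d\tau^2+g_H+\tau^2q_\tau$. Take a logarithmic cutoff $0\leq\chi(\tau)\leq1$, equal to $1$ near $0$ and supported in $|\tau|<\eps$, with $|\tau\chi'|+|\tau^2\chi''|\leq\eps$. Set $h_s=h-s\chi\tau^2q_\tau$, so that $\pl_sh_s=O(\eps^2)$. Up to $O(\eps)$, the $2$-jet of $h_s$ at $(y,\tau)$ is a convex combination of the $2$-jets of $h$ and of $d\tau^2+g_H$ at $(y,0)$. These two metrics have the same $1$-jet there and both have $K<\kappa'$. Since the curvature is affine in the second derivatives, $h_s$ has $K<\kappa'$ for small $\eps$.
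\end{proof}

\begin{prop}\label{links}
Let $\Sigma_j$, $j\geq j_0\geq1$, be surfaces with $\cost(\Sigma_j)<2^{-j}$. There are fillable metrics $h^j$ on $S^{n-1}$ and numbers $\lambda_j\in[1,e]$ such that $\lambda_j^{-2}h^j$ contains an open set isometric to
\begin{equation}\label{slab}
\Sigma_j\x(-20,20)\x S' .
\end{equation}
Moreover, each metric in the list $h^0,h^{j_0},h^{j_0+1},\dots$ is obtained from the preceding one by an application of Lemma~\ref{cone}.
\end{prop}

\begin{proof}
Choose disjoint open intervals $J_j\subset(-1,1)$. After stretching, the deformation producing $\Sigma_j\x(-20,20)$ can be carried out inside $\Sigma_0\x J_j$. Take its product with $S'$, extend it trivially to $S^{n-1}$, and apply Lemma~\ref{cone} with $\eta=2^{-j}$. Do this successively in $j$. The accumulated dilation is at most $e$, and it affects neither the losses nor the bound $K\leq1$.
\end{proof}

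\section{Two operations on surfaces}\label{sec:op}

\subsection{The model}
Both operations use metrics $g+\phi^2dz^2$ on $V\x\rr$, where $g$ is a metric on $V$ and $\phi>0$ is a function on $V\x\rr$. The slices $V\x\{z\}$ are totally geodesic. If $\nu$ is their unit normal and $X,Y\in TV$ are orthonormal, then
\begin{equation}\label{curv}
K(X,Y\cos\alpha+\nu\sin\alpha)=K_g(X,Y)\cos^2\alpha-\frac{\Hess_g\phi(X,X)}{\phi}\sin^2\alpha .
\end{equation}
When $\dim V=1$, only the case $\alpha=\pi/2$ occurs. No derivative of $\phi$ in $z$ appears, so $\phi$ can be cut off abruptly in that variable.

We shall join two slices by a totally geodesic U-turn. This is done in a region with the hyperbolic metric $g_\hh=d\xi^2+e^{2\xi}d\zeta^2$.

\begin{lem}\label{turn}
For every $\theta\in(0,1)$ there are $D>1$, $\zeta_0\in(0,1)$, a smooth curve $\gamma$ and a function $v\in C_c^\infty(\rr^2)$ with the following properties.
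\begin{itemize}
\item[(a)] The curve $\gamma$ lies in $\{\xi>1/2\}$, is symmetric in $\zeta$, and on it $|\zeta|$ is a nondecreasing function of $\xi$. It consists of the two rays $\{\xi\geq D,\ \zeta=\pm\zeta_0\}$ and an arc of length exactly $2D$ joining them.
\item[(b)] The function $v$ is supported in $\{1<\xi<D,\ |\zeta|<\zeta_0+\theta e^{-D}\}$, vanishes on $\gamma$, and satisfies $|v|\leq\theta$.
\item[(c)] The metrics $e^{2sv}g_\hh$, $0\leq s\leq1$, are negatively curved, and $\gamma$ is a geodesic of $e^{2v}g_\hh$.
\end{itemize}
\end{lem}

The proof is given in Section~\ref{proofturn}.

We also need a profile. Fix a smooth, even, convex function $\psi$ with $\psi(\xi)=|\xi|$ for $|\xi|\geq1/2$. Given $D$, let $\Theta$ be smooth and nondecreasing, equal to $(e^\psi)'$ on $[0,D]$ and to $e^{D+1}$ on $[D+1,\infty)$. Given $R$, let $\chi_R$ be smooth and nonincreasing, equal to $1$ on $[0,R/2]$ and to $0$ on $[R,\infty)$, with $|\chi_R'|\leq3/R$. For $a\geq6(D+1)/R$ define a smooth even function $U$ by
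\[
U(0)=e^{\psi(0)},\qquad U'(x)=a\Theta(ax)\chi_R(x)\quad(x\geq0).
\]
Then $U=e^{a|x|}$ for $1/2\leq a|x|\leq D$. Also $U$ is convex for $|x|\leq R/2$ and constant for $|x|\geq R$, and
\begin{equation}\label{U}
\begin{gathered}
1\leq U\leq2+aRe^{D+1},\qquad U''\geq-9R^{-2}U,\\
0\leq xU'(x)\leq2U(x)\quad\text{for }x\geq2(D+1)/a .
\end{gathered}
\end{equation}
The bound on $U''$ holds because $U\geq aRe^{D+1}/3$ for $x\geq R/2$. The last bound holds because $U'$ is nonincreasing on $[x/2,x]$.

\subsection{Doubling}

\begin{prop}\label{double}
Let $\Sigma$ be a closed surface with $K<\kappa$. Let $F\subset\Sigma$ be a disjoint union of flat geodesics, with normal injectivity radius at least $7$. Cut $\Sigma$ along $F$ and let $\Sigma'$ be the double of one of the components. Then $\cost(\Sigma')\leq\cost(\Sigma)$.
\end{prop}

\begin{proof}
Fix $\theta\in(0,1)$ and take $R=6$ and $a$ large. Let $x$ be the distance to $F$, so that $U(x)$ is a smooth function on $\Sigma$. Where $x\leq2(D+1)/a$ the surface is a flat cylinder and $U(x)$ is convex. For $0<x\leq6$, the Hessian comparison theorem gives
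\[
\Hess x\geq-\sqrt\kappa\tan(\sqrt\kappa x)\,(g-dx^2)\geq-2\kappa x\,(g-dx^2).
\]
With \eqref{U} this shows that $\Hess U(x)\geq-\frac14U(x)g$ on all of $\Sigma$.

Let $\chi\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-1/2,1/2]$. Deform $\Sigma\x(-1,1)$ through
\[
g+\phi_s^2dz^2,\qquad \phi_s=1-s\chi(z)+s\chi(z)U(x).
\]
The loss is zero since $U\geq1$, and $K\leq1/4$ by \eqref{curv}.

On each side of each circle $c\subset F$, consider the region $1/2<ax<D$, $|z|<1/2$. There the final metric is the product of $c$ with $a^{-2}g_\hh$, where $(\xi,\zeta)=(ax,az)$. Multiply the second factor by $e^{2sv}$. This keeps $K\leq0$ in these regions and has loss at most $\theta$.

Now take the two sheets $\{x\geq D/a\}\x\{\pm\zeta_0/a\}$ and join their boundaries by the cylinders $c\x(\gamma\cap\{\xi\leq D\})$. The result is a smooth, closed, embedded, totally geodesic surface. It is two-sided because it bounds the region between the sheets. The cylinders are flat and have height $2D/a$, so the surface is isometric to the double of $\Sigma$ cut along $F$. By Lemma~\ref{collar}, a further admissible deformation of loss at most $\theta$ gives its component $\Sigma'$ a product neighbourhood. Hence $\cost(\Sigma')\leq\cost(\Sigma)+2\theta$, and $\theta$ is arbitrary.
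\end{proof}

\subsection{Gates}
The same construction in one dimension less replaces a flat geodesic by a thin four-holed sphere together with two discs.

\begin{prop}\label{gate}
Let $\eps>0$. There are $y_1>0$ and a deformation of the flat cylinder $(\rr/2\ell\zz)_x\x\rr_y$, supported in $|y|<y_1$, with $K<\kappa$ and loss less than $\eps$, whose final metric has the following properties. The band $\{|y|\leq y_1\}$ is the union of two discs and a four-holed sphere $Y$. The boundary of $Y$ consists of four flat geodesics of length $2\ell$: the \emph{inputs} $c_\pm=\{y=\pm y_1\}$, and the \emph{outputs} $c_1,c_2$, which bound the discs. Moreover:
\begin{itemize}
\item[(a)] The metric of $Y$ lies between $1/4$ and $4$ times a metric $dx^2+\phi^2dy^2$. The surface $Y$ is a union of vertical segments issuing from the inputs, on each of which $\int\phi\,dy\leq\eps$.
\item[(b)] The outputs have arclength coordinates in $\rr/2\ell\zz$ such that, if $d(x,\ell\zz)\geq\eps$, the segment issuing from the point $x$ of $c_\pm$ ends at the point $\pm x$ of an output. This output is $c_1$ if $0<x<\ell$ and $c_2$ if $\ell<x<2\ell$.
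\item[(c)] A geodesic arc in $Y$ of length at most $14$, with both ends on the same boundary circle, is contained in that circle.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $16\ell\eps<1$. Take $R=40$, then $\theta$ small, then $a$ large. Put $y_1=(\zeta_0+2\theta e^{-D})/a$. Let $\chi\in C_c^\infty((-y_1,y_1);[0,1])$ equal $1$ for $a|y|\leq\zeta_0+\theta e^{-D}$. Deform the cylinder through
\[
dx^2+\phi_s^2dy^2,\qquad\phi_s=1-s\chi(y)+s\chi(y)U(d(x,\ell\zz)).
\]
The loss is zero and $K\leq9/R^2<\kappa$. Put $\phi=\phi_1$.

On both sides of $x=0$ and of $x=\ell$, use the coordinates $(\xi,\zeta)=(a\,d(x,\ell\zz),ay)$ and multiply the metric by $e^{2sv}$. The four copies of $\gamma$, continued along the lines $y=\pm\zeta_0/a$, now form two closed geodesics $c_1,c_2$. They lie over $(0,\ell)$ and $(\ell,2\ell)$ respectively. By Lemma~\ref{turn}(a) each has length $2\ell$, and has an arclength coordinate equal to $\pm x$ on its part $\{y=\pm\zeta_0/a,\ d(x,\ell\zz)\geq D/a\}$. Make $c_1,c_2$ flat by Lemma~\ref{collar}. The total loss is at most $2\theta$, and (b) holds once $D/a\leq\eps$.

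Where $d(x,\ell\zz)\leq D/a$, the vertical segments have $\int\phi\,dy\leq e^Dy_1\leq3e^D/a$. Elsewhere \eqref{U} gives $\int\phi\,dy\leq2\theta e^{-D}a^{-1}\max U\leq C\theta$. This proves (a), and shows that $Y$ has area at most $16\ell\eps<1$.

For (c), attach half-infinite flat cylinders to $Y$ and let $c$ be a boundary circle of $Y$. Its focal radius is at least $\pi/(2\sqrt\kappa)>8$. Suppose its normal injectivity radius is less than $8$. By Klingenberg's argument there is then a simple geodesic arc $\sigma$ of length less than $16$ which meets $c$ only at its two ends, and orthogonally. A geodesic entering one of the cylinders never returns, so $\sigma\subset Y$.

The coordinate $x$ varies by at most $32$ along $\sigma$. Hence $\sigma$ lies in one of the two sets $Y\cap\{d(x,x_0)\leq\ell-1\}$, $x_0\in\{0,\ell\}$. Each of these is a disc which meets $c$ in a single arc. So $\sigma$ and an arc of $c$ bound a disc in $Y$ with two right angles. By Gauss--Bonnet this disc has total curvature $\pi$, which is impossible because $K<\kappa$ and the area is less than $1$.

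Thus the normal injectivity radius of $c$ is at least $8$. Along an arc as in (c), the function $u=\sin(\sqrt\kappa\,d(\cdot,c))$ is therefore smooth and nonnegative. It vanishes at both ends, and $u''+\kappa u\geq0$ by Hessian comparison. Since $14<\pi/\sqrt\kappa$, Sturm comparison gives $u=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{turn}}\label{proofturn}
The curve $\sigma\mapsto(\log\cosh\sigma,\tanh\sigma)$ is a unit speed geodesic of $g_\hh$, with equation $\zeta^2=1-e^{-2\xi}$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $E$ consider the curve
\[
\zeta^2=1-\chi(\xi-E)e^{-2\xi}.
\]
It is geodesic except on two arcs lying over $E\leq\xi\leq E+1$. The isometries $(\xi,\zeta)\mapsto(\xi-E,e^E(\zeta\mp1))$ take these arcs to graphs over $[0,1]$ of size $O(e^{-E})$ in every $C^k$ norm. So the geodesic curvature $k_g$ is $O(e^{-E})$, as are its derivatives.

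In Fermi coordinates $(\sigma,\tau)$ along the two arcs, set $v=\tau k_g(\sigma)\chi_1(e^{E/2}\tau)$, where $\chi_1\in C_c^\infty(-1,1)$ equals $1$ near $0$. On the curve $v=0$, and the geodesic curvature for $e^{2v}g_\hh$ is $k_g-\pl_\tau v=0$. Also $\|v\|_{C^2}=O(e^{-E/2})$, so the metrics $e^{2sv}g_\hh$ are negatively curved for large $E$. On the support of $v$ we have $|\zeta|\leq1+O(e^{-3E/2})$.

The length of the curve from its vertex up to a height $\xi\geq E+1$ is $\xi+d_E$, where $d_E\to\log2\in(1/2,1)$ as $E\to\infty$. Transport the curve and $v$ by the isometry $(\xi,\zeta)\mapsto(\xi+d_E,e^{-d_E}\zeta)$. For large $E$, all the assertions then hold with $D=E+3$ and $\zeta_0=e^{-d_E}$. \qed

\section{Surfaces with short boundary and large eigenvalue}\label{sec:net}

From now on $j$ is a large integer and
\[
m=2^j,\qquad\delta=\ell/m\leq1 .
\]
We write $|\cdot|$ for length, area or volume. The aim of this section is the following result.

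\begin{prop}\label{surface}
There are a closed surface $\Sigma_j$ with $K<\kappa$ and $\cost(\Sigma_j)<2^{-j}$, and a compact subsurface $A\subset\Sigma_j$ containing a flat open set, with the following properties. The $20$-neighbourhood of $A$ is the union of $A$ and a flat product collar $\pl A\x[0,20)_y$. Moreover
\begin{equation}\label{short}
|\pl A|\leq j|A|,
\end{equation}
and for $1\leq p<\infty$ and every $f\in C^\infty(A)$,
\begin{equation}\label{poinc}
\|f\|_{L^p(A)}\leq Cj\,m^{\frac1p-1}\|df\|_{L^p(A)}+C\|f\|_{L^p(\pl A)} .
\end{equation}
\end{prop}

\subsection{The network}
Fix $Y$ as in Proposition~\ref{gate}, with $\eps=\min(\delta/m,m^{-4})$. Define \emph{twists} $t_k\in\delta\zz$ by $t_k=0$ if $m$ divides $k$, and otherwise
\[
t_k=2^{-1-\nu(k)}\ell,
\]
where $2^{\nu(k)}$ is the largest power of $2$ dividing $k$. A \emph{network} is a closed connected surface with $K<\kappa$ which is divided by flat geodesics of length $2\ell$ into pieces of three kinds.
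\begin{itemize}
\item A \emph{wire} of level $k\in\{0,\dots,m^2\}$ is a flat cylinder over $\rr/2\ell\zz$, with a lower and an upper end. If $m$ divides $k$ it has height $\delta$ and is called \emph{wide}. Otherwise it has height $\delta/m$ and is called \emph{narrow}.
\item A \emph{gate} is a copy of $Y$. Its inputs are glued by $x\mapsto x+t_k$ to the upper ends of two wires of the same level $k$. Its outputs are glued by $x\mapsto x$ to the lower ends of two wires of level $k+1$. Every wire of positive level starts at a gate.
\item A \emph{cap} is a disc whose boundary has a flat product collar of width $20$. It is glued to an end of a wire, and such an end is called \emph{free}.
\end{itemize}
During the construction we also allow \emph{seams}, where the upper ends of two wires of the highest level present are glued by $x\mapsto x$.

Let $\Gamma$ be the graph whose edges are the wires and whose vertices are the gates, seams and free ends. Its degrees are at most $4$. Let $W_k$ be the number of wires of level $k$, and fix an integer $G>2m^2+14m/\delta$.

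\begin{lem}\label{network}
There is a network without seams, of cost less than $2^{-j}$, such that $\Gamma$ has no cycle of length less than $G$, and $W_k\geq W_0/2$ for all $k\leq m^2$.
\end{lem}

\begin{proof}
Consider a network with no cycle shorter than $G$. Let $F$ be a set of free ends at mutual distance at least $G$ in $\Gamma$. We claim that $F$, as a union of circles, has normal injectivity radius at least $7$.

If not, then since $K<\kappa$ some geodesic arc of length less than $14$ meets $F$ orthogonally at both ends. It cannot enter a cap, as it could not come back within that length. It leaves each wire or gate through a boundary circle other than the one by which it entered. This is clear for wires, and for gates it is Proposition~\ref{gate}(c). So it traces a non-backtracking path in $\Gamma$ with at most $14m/\delta$ edges and with both ends in $F$. If the ends are distinct this contradicts the separation of $F$, and if they coincide it gives a short cycle. This proves the claim.

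Suppose now that $F$ consists of upper ends of wires of the highest level. Remove the caps at $F$ and double what remains. By Proposition~\ref{double} the cost does not increase. We get a network with a seam at each circle of $F$, and all the $W_k$ are doubled. A cycle which is not contained in one half contains a path in one half joining two points of $F$. So there is still no cycle shorter than $G$.

We proceed by induction on the highest level $k$. For $k=0$, grafting turns $\Sigma_0$ into a network of cost zero with one wire and two caps. Suppose level $k<m^2$ has been reached. Any set of vertices of $\Gamma$ has a $G$-separated subset containing a proportion at least $4^{-G}$ of it. One doubling therefore multiplies the proportion of level $k$ wires with a free upper end by at most $1-4^{-G}$. Repeat until this proportion is less than $1/(2m^2)$.

Next, at all the seams simultaneously, graft a cylinder of height $2y_1$ and apply Proposition~\ref{gate} in it, with $x$ shifted by $t_k$. Along each output, graft a cylinder long enough to provide a wire of level $k+1$ and the collar of a cap. This is a single deformation of the surface, of loss less than $\eps$. By Lemma~\ref{slow} it raises the cost by less than $\eps$. It creates no cycle in $\Gamma$, and $W_{k+1}\geq(1-1/(2m^2))W_k$.

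After $m^2$ steps the cost is at most $m^2\eps<2^{-j}$, and $W_k\geq W_0/2$ for all $k$.
\end{proof}

Fix such a network, and let $N$ be its number of wide wires. Then $N\geq mW_0/2$. There are $W_0$ free lower ends. There are also $W_0$ free upper ends, because each gate has as many outputs as inputs. Hence
\begin{equation}\label{free}
\#\{\text{free ends}\}\leq4N/m .
\end{equation}

\subsection{Branching}
The points of $\delta\zz$ divide each wide wire into $2m$ \emph{squares} of side $\delta$. Start from the middle half of the top side of a square $Q$ and follow the vertical lines upwards through gates and narrow wires, using Proposition~\ref{gate}(b). Stop on reaching a free end or the bottom of a square. We call the region swept out the \emph{column} of $Q$.

A column has width $\delta/2$, and its vertical lines have length at most $C\delta$. The columns have disjoint interiors, and at most one of them ends at a given square. They cover the part $\{d(x,\delta\zz)\geq\delta/4\}$ of every narrow wire.

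\begin{lem}\label{split}
If $Q,Q'$ are adjacent squares of a wide wire, then their columns either reach a free end or leave some gate through different outputs.
\end{lem}

\begin{proof}
We first show that, for any choice of signs, the $m$ partial sums
\begin{equation}\label{sums}
0,\quad\pm t_1,\quad\pm t_1\pm t_2,\quad\dots,\quad\pm t_1\pm\dots\pm t_{m-1}
\end{equation}
exhaust $\delta\zz/\ell\zz$. Suppose inductively that, for any signs, the first $2^i$ sums exhaust the subgroup $2^{-i}\ell\zz/\ell\zz$, where $i<j$. The next step is $\pm2^{-i-1}\ell$, which leads to the other coset of this subgroup in $2^{-i-1}\ell\zz/\ell\zz$. The following $2^i-1$ steps repeat the first ones up to sign, so they exhaust that coset. This completes the induction.

Now suppose that the two columns pass through $m$ gates without being separated. Let $x_k\in\delta\zz/\ell\zz$ be the point between them, in the input coordinate of the $k$th of these gates. By Proposition~\ref{gate}(b), $x_k\neq0$ for all $k$, and $x_{k+1}=\pm x_k-t_k$. So up to sign, $x_1,\dots,x_m$ are obtained by adding to $x_1$ the sums \eqref{sums} for one choice of signs. One of them must vanish, which is a contradiction.
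\end{proof}

To a square $Q$ and a word $w\in\{0,1\}^j$ we associate a \emph{chain} of squares starting at $Q$. At step $i$, move one square in the direction of increasing $x$ if $w_i=1$, and then in either case go up the column. The chain stops if it reaches a free end.

Suppose that none of the $2^j=m$ chains from $Q$ reaches a free end. Then they end in $m$ different wide wires. Indeed, by Lemma~\ref{split} any two of them separate at some gate, and if they met again $\Gamma$ would have a cycle of length at most $2m^2<G$.

\subsection{Cutting}
We choose where to cut by a random selection followed by an alteration, as in \cite[Ch.~3]{AS}. Mark each wide wire independently with probability $3j/m$. Call a square \emph{bad} if none of its chains reaches a free end or ends in a marked wire. The probability of this is at most $(1-3j/m)^m\leq m^{-3}$. Now mark also every wire containing a bad square. The expected number of marked wires is at most $(3j/m+2/m^2)N$. Fix an outcome with at most $(3j+1)N/m$ marked wires.

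Graft a cylinder of height $40$ along the lower end of each marked wire of positive level, and call the resulting surface $\Sigma_j$. By Lemma~\ref{slow}, $\cost(\Sigma_j)<2^{-j}$. Let $A$ be the union of all wires and gates. It has the required collar. By \eqref{free} it has at most $(6j+6)N/m$ boundary circles, while $|A|\geq2\ell\delta N$. Thus $|\pl A|/|A|\leq(6j+6)/\ell\leq j$, which is \eqref{short}.

\subsection{Proof of \eqref{poinc}}
Let $f_Q$ be the mean of $f$ on a square $Q$, and let $\widehat Q$ be the union of $Q$ and its column. We use the Poincar\'e and trace inequalities on a square, together with integration along the vertical lines of a column, which is justified by Proposition~\ref{gate}(a). If $Q'$ follows $Q$ in a chain within $A$, we get
\begin{equation}\label{step}
\delta^{2/p}|f_Q-f_{Q'}|\leq C\delta\|df\|_{L^p(\widehat Q\cup Q')} .
\end{equation}
Similarly, if the bottom side of $Q$ or the top of its column is an arc $e\subset\pl A$, then
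\begin{equation}\label{last}
\delta^{2/p}|f_Q|\leq C\delta\|df\|_{L^p(\widehat Q)}+C\delta^{1/p}\|f\|_{L^p(e)} .
\end{equation}

By our choice of cuts, every square $Q$ has a chain with an initial part which stays in $A$ and ends at a square satisfying \eqref{last}. For a bad square this part is $Q$ alone. Fix one such part for each $Q$; it has at most $2j+1$ squares.

We count overlaps as in the canonical path method \cite{DS}. Both moves in a chain are injective. So a given square occurs after exactly $i$ upward moves in the chains of at most $2^{i+1}$ starting squares, and in total in the chains of at most $4m$ starting squares. Adding \eqref{step} and \eqref{last} along the chosen parts and using H\"older's inequality, we obtain
\begin{equation}\label{means}
\sum_Q\delta^2|f_Q|^p\leq Cj^{p-1}m\delta^p\|df\|_{L^p(A)}^p+Cm\delta\|f\|^p_{L^p(\pl A)} .
\end{equation}

It remains to check that
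\begin{equation}\label{rest}
\|f\|_{L^p(A)}^p\leq C\sum_Q\delta^2|f_Q|^p+C\delta^p\|df\|^p_{L^p(A)} .
\end{equation}
On the squares this is the Poincar\'e inequality. The bound passes from the squares to the columns by vertical integration. It passes from the columns to the whole of the narrow wires by horizontal integration over distances at most $\delta$. Finally it passes to each gate from its two input wires by Proposition~\ref{gate}(a), since these wires have height at least $\eps$. Each of these three steps has bounded overlap, so \eqref{rest} holds.

As $\delta=\ell/m$, \eqref{means} and \eqref{rest} give \eqref{poinc}. This completes the proof of Proposition~\ref{surface}. \qed

\medskip
We record a test function. Let $A^+=A\cup\{y\leq\delta\}$, so that $|A^+|\leq C|A|$ by \eqref{short}. Let $0\leq f_A\leq1$ be a smooth function supported in $A^+$ and equal to $1$ on $A$, with $|df_A|\leq2/\delta$. Then \eqref{short} gives
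\begin{equation}\label{test}
\|df_A\|_p\leq Cj\,m^{1-\frac1p}|A|^{\frac1p} .
\end{equation}

\section{Spectral gap and isoperimetry}\label{sec:gap}

\subsection{Conformal completion and gluing}

\begin{lem}\label{conf}
Let $(X,g)$ be an $n$-dimensional Cartan--Hadamard manifold and $\rho$ a smooth concave function on $X$ such that $\Omega=\{\rho>0\}$ is nonempty and bounded. Then $\til\Omega=(\Omega,\rho^{-2}g)$ is a Cartan--Hadamard manifold with bounded curvature. If moreover $\rho\leq1$ and every point of $\Omega$ is within distance $4$ of $\{\rho=1\}$, then
\[
\mu_p(\til\Omega)\geq c\min\big(1,\mu_p(\Omega,g)\big).
\]
\end{lem}

\begin{proof}
The set $\Omega$ is convex, hence contractible. The metric $\til g=\rho^{-2}g$ is complete because $\rho$ is Lipschitz and vanishes on $\pl\Omega$. For $g$-orthonormal $e_1,e_2$, its curvature is
\begin{equation}\label{confcurv}
\til K(e_1,e_2)=\rho^2K(e_1,e_2)+\rho\big(\Hess\rho(e_1,e_1)+\Hess\rho(e_2,e_2)\big)-|d\rho|_g^2 ,
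\end{equation}
which is nonpositive and bounded.

Under the additional assumptions, concavity gives $|d\rho|_g\geq(1-\rho)/4$. Let $\chi$ be a smooth nonincreasing function of $\rho$, equal to $1$ for $\rho\leq1/2$ and to $0$ for $\rho\geq3/4$. Put $V=-\chi^p|d\rho|_g^{p-2}\rho\nabla^g\rho$. By concavity $\dive_g(|d\rho|_g^{p-2}\nabla^g\rho)\leq0$, so
\[
\dive_{\til g}V=\rho^n\dive_g(\rho^{-n}V)\geq(n-1)\chi^p|d\rho|_g^p,\qquad|V|_{\til g}=\chi^p|d\rho|_g^{p-1}.
\]
Integrating against $|f|^p$, for $f\in C_c^\infty(\Omega)$, gives the Hardy inequality
\begin{equation}\label{hardy}
\big\|\chi|d\rho|_gf\big\|_{L^p(\til g)}\leq\frac p{n-1}\|df\|_{L^p(\til g)} .
\end{equation}
This controls $f$ on $\{\rho\leq1/2\}$, where $|d\rho|_g\geq1/8$.

Let $\chi_1$ be a smooth function of $\rho$, equal to $0$ for $\rho\leq1/4$ and to $1$ for $\rho\geq1/2$. The metrics $g$ and $\til g$ are comparable on its support, so
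\[
\mu_p(\Omega,g)\|\chi_1f\|_{L^p(\til g)}\leq C\|df\|_{L^p(\til g)}+C\big\|\chi|d\rho|_gf\big\|_{L^p(\til g)} .
\]
A second use of \eqref{hardy} ends the proof.
\end{proof}

We shall need $\til\Omega$ to contain a half-space of $\hh^n$. Suppose that, over a flat open set of the cross-section in \eqref{conic}, we have
\begin{equation}\label{half}
\rho=t\log(t_1/t)\quad\text{for $t$ near }t_1 .
\end{equation}
With $\tau=\log(t_1/t)$, the metric there is $\til g=\tau^{-2}(d\tau^2+h)$. A small half-ball centred on $\{\tau=0\}$ is then a hyperbolic half-space.

\begin{lem}\label{glue}
Let $X_j$ be a sequence of $n$-dimensional Cartan--Hadamard manifolds, each containing an open set isometric to a half-space of $\hh^n$, and let $E_j\subset X_j$ be compact. There is a Cartan--Hadamard manifold $M$ which is the union of a region $M_0\subset\hh^n$ and of regions $M_j\subset X_j$ with $E_j\subset\operatorname{int}M_j$. The distances $d(o,M_j)$ can be made to exceed any given sequence. If $\inf_j\mu_p(X_j)>0$, then $\mu_p(M)>0$.
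\end{lem}

\begin{proof}
Choose a closed half-space $H_j$ well inside the given one and disjoint from $E_j$. Its boundary is a complete totally geodesic hypersurface of $X_j$, so $M_j=X_j\setminus\operatorname{int}H_j$ is convex.

Fix a hyperplane $P\subset\hh^n$. Choose half-spaces $H_j'\subset\hh^n$ with boundaries orthogonal to $P$, at mutual distance greater than $2$, and going to infinity as fast as required. Let $M_0=\hh^n\setminus\bigcup\operatorname{int}H_j'$, and glue each $M_j$ to $\pl H_j'$. The result $M$ is smooth, complete, simply connected and nonpositively curved.

Let $d_P$ be the signed distance to $P$. The vector field $\tanh(d_P)\nabla d_P$ has length at most $1$ and divergence at least $1$, and it is tangent to $\pl M_0$. Hence
\[
\|f\|_{L^p(M_0)}\leq p\|df\|_{L^p(M_0)},\qquad f\in C_c^\infty(M).
\]
The $1$-neighbourhoods $M_j'$ of the $M_j$ are disjoint, and $M_j'$ is isometric to a subset of $X_j$. Using a cutoff function,
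\[
\mu_p(X_j)\|f\|_{L^p(M_j)}\leq\|df\|_{L^p(M_j')}+2\|f\|_{L^p(M_j'\cap M_0)} .
\]
Summing $p$th powers proves the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{gap}}
For $I=[1,\infty)$ we take $M=\hh^n$, so we exclude this case. Set
\begin{equation}\label{L}
L=L_j=\begin{cases}j^{-1}m^{1-1/p_0}&\text{if }I=[p_0,\infty),\\ j^2m^{1-1/p_0}&\text{if }I=(p_0,\infty).\end{cases}
\end{equation}
Then $L_j\to\infty$, and we only consider $j$ so large that $L\geq10$. Apply Proposition~\ref{links} to the surfaces of Proposition~\ref{surface}.

\emph{A convex function on the cone.} On \eqref{slab}, let $y$ be the distance to $A$ in $\Sigma_j$ and let $z$ be the second coordinate. Choose smooth, convex, nonnegative, $1$-Lipschitz functions $b_1(y)\geq y-2$ and $b_2(z)\geq|z|-2$, vanishing exactly for $y\leq\delta$ and for $|z|\leq1$ respectively. On $\{y<20\}$, the function $b=b_1+b_2$ is smooth and convex, and $|db|^2\leq2$ in the product metric.

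Let $\Xi$ be smooth, concave and nondecreasing, with $\Xi(b)=b$ for $b\leq5$, $\Xi$ constant for $b\geq10$, and $\Xi''\geq-1$. Then $u=\Xi(b)$ extends by a constant to a smooth function on $S^{n-1}$. Since $u\geq5$ wherever $\Xi''(b)\neq0$,
\[
\Hess u+u\,h^j\geq0,\qquad\{u=0\}=A^+\x[-1,1]\x S' .
\]
On the cone $dt^2+t^2h^j$ we have $\Hess(tu)=t(\Hess u+u\,h^j)$, so $tu$ is convex.

\emph{The convex body.} Let $\rho_0(t)$ be smooth, concave and nonincreasing, equal to $1$ for $t\leq4L-3$ and to $t\log(4L/t)$ for $t\geq4L-1/2$. Let $\Psi$ be smooth, convex and nondecreasing, with $\Psi=0$ on $(-\infty,1]$ and $\Psi(2)=1$. Choose $\Lambda$ so large that $\{u<2/(\Lambda\delta)\}$ lies within $h^j$-distance $\min(\delta,1/(4L))$ of $\{u=0\}$.

Now let $X$ be a filling of $h^j$, rescaled so that $|r_*|\leq\delta$ and so that $t<\delta$ and $\Lambda tu<1$ on the boundary of the core. Define
\[
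\rho=\rho_0(t)-\Psi(\Lambda tu),
\]
extended by $1$ over the core. This is a smooth concave function on $X$. Let $\Omega_j=\{\rho>0\}$, which is contained in $\{t<4L\}$.

On $\Omega_j\cap\{t\geq\delta\}$ we have $u<2/(\Lambda\delta)$. This set therefore lies over $\{y\leq2\delta\}$, and within distance $1$ of $\{u=0,\ t<4L\}$. Points with $t\leq\delta$ are within distance $1$ of the core. It follows that every point of $\Omega_j$ is within distance $4$ of $\{\rho=1\}$.

\emph{Lower bound.} Let $f\in C_c^\infty(\Omega_j)$, and restrict it to a copy of $\Sigma_j$ on which $t\geq\delta$. The restriction vanishes for $y\geq2\delta$. Integrating across the collar gives
\[
\|f\|_{L^p(\pl A)}+\|f\|_{L^p(\Sigma_j\setminus A)}\leq C\delta^{1-1/p}\|df\|_{L^p(\Sigma_j)} .
\]
Combine this with \eqref{poinc} and integrate in the remaining variables. Since $t\leq4L$,
\[
\|f\|_{L^p(\{t\geq\delta\})}\leq CLj\,m^{1/p-1}\|df\|_{L^p(\Omega_j)} .
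\]
The set $\{t\leq2\delta\}$, including the core, is a ball of radius at most $3\delta$. It has $\mu_p\geq n/(3p\delta)$, because $\dive(r\pl_r)\geq n$. With a cutoff function this gives
\[
\|f\|_{L^p(\{t\leq\delta\})}\leq C\delta\|df\|_{L^p(\Omega_j)}+C\|f\|_{L^p(\{\delta\leq t\leq2\delta\})} .
\]
Hence $\mu_p(\Omega_j)\geq cL^{-1}j^{-1}m^{1-1/p}$. By \eqref{L} and Lemma~\ref{conf},
\begin{equation}\label{lower}
\inf_j\mu_p(\til\Omega_j)>0\quad\text{for }p\in I .
\end{equation}

\emph{Upper bound.} Fix $0\neq\alpha\in C_c^\infty(0,1)$ and let $f_j=\alpha(t/L-1)\alpha(z)f_A$. Its support $E_j$ lies in $\{\rho=1\}$, where the metric of $\til\Omega_j$ is the conic one. By \eqref{test} and \eqref{L},
\begin{equation}\label{upper}
\frac{\|df_j\|_p}{\|f_j\|_p}\leq CL^{-1}j\,m^{1-1/p}\longrightarrow0\quad\text{for }p\notin I .
\end{equation}

\emph{Conclusion.} The set $\{u=0\}$ contains a flat open set, over which \eqref{half} holds with $t_1=4L$. So Lemma~\ref{glue} applies to $X_j=\til\Omega_j$. Each $X_j$ has bounded curvature, and we place $M_j$ so far out that $K\geq-\omega(r)$ on it. By \eqref{lower} and \eqref{upper}, $I(M)=I$. \qed

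\section{Riesz transform}\label{sec:riesz}

We now prove Theorem~\ref{Riesz}. Parts (ii) and (iii) rest on a local obstruction, which comes from the resolvent.

\subsection{A resolvent estimate}

\begin{lem}\label{res}
Let $M$ be complete, $1<p<2$ and $k>0$. Suppose that $E\subset M$ is a measurable set such that
\begin{equation}\label{small}
\|v\|_{L^2(E)}\leq\frac1{2k}\|dv\|_2+\frac14\|v\|_2\quad\text{for all smooth }v\in H^1(M).
\end{equation}
Then $\|\Delta^{1/2}f\|_p\|f\|_{p'}\geq ck\|f\|_2^2$ for every $f\in C_c^\infty(M)$ supported in $E$.
\end{lem}

\begin{proof}
Let $R(k)=(\Delta+k^2)^{-1}$ and $v=k^2R(k)f$. By the spectral theorem $\|v\|_2\leq\|f\|_2$ and $\|dv\|_2\leq\frac k2\|f\|_2$. Hence $\langle f,v\rangle\leq\frac12\|f\|_2^2$, and
\[
\tfrac12\|f\|_2^2\leq\langle f,f-v\rangle\leq\|f\|_{p'}\,\|\Delta^{1/2}R(k)\|_{p\to p}\,\|\Delta^{1/2}f\|_p .
\]
The heat semigroup is contractive on $L^p$, so $\|(1-e^{-\tau\Delta})R(k)\|_{p\to p}\leq2\min(\tau,k^{-2})$. Integrating against $\tau^{-3/2}d\tau$ gives $\|\Delta^{1/2}R(k)\|_{p\to p}\leq C/k$.
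\end{proof}

In \eqref{small} the function $v$ satisfies no boundary condition. To make up for this we inflate the collar of $A$. Let $u_1(y)\geq0$ be smooth and positive exactly on $(\delta,19)$, with $u_1''+u_1/2\geq0$. A mollified sine arch has these properties. Deform the collar $\pl A\x[0,20)$ through
\[
dy^2+(1+s\Lambda u_1(y))^2dx^2 .
\]
The loss is zero and $K\leq1/2$. By Lemma~\ref{slow} the final surface $\Sigma_j^*$ has cost less than $2^{-j}$. It contains $A^+$ unchanged.

For $v\in C^\infty(\Sigma_j^*)$ put $N_v(y)^2=\int_{\pl A}|v(x,y)|^2dx$. As $\Lambda\to\infty$, the area density tends to infinity uniformly on $2\delta\leq y\leq3\delta$. By the trace inequality we can therefore fix $\Lambda$ so that $N_v(2\delta)\leq m^{-1}(\|v\|_2+\|dv\|_2)$ for all $v$. For $0\leq y\leq2\delta$ we have $N_v(y)\leq N_v(2\delta)+\sqrt{2\delta}\|dv\|_2$. Hence \eqref{poinc} gives
\begin{equation}\label{star}
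\|v\|_{L^2(A^+)}\leq Cj\,m^{-1/2}\|dv\|_{L^2(\Sigma_j^*)}+Cm^{-1}\|v\|_{L^2(\Sigma_j^*)} .
\end{equation}

\begin{prop}\label{local}
Let $M$ be a complete $n$-manifold. Suppose that for all large $j$ it contains an open set which is diffeomorphic to a dilate of $\Sigma_j^*\x(0,1)^2\x S'$, with bi-Lipschitz constant independent of $j$. Then \eqref{RR} fails on $M$ for every $1<p<2$.
\end{prop}

\begin{proof}
Here constants may also depend on the bi-Lipschitz constant. The best constant in \eqref{RR} is invariant under scaling, so for a given $j$ we may assume that the dilation factor is $1$.

Let $E=A^+\x(0,1)^2\x S'$. Integrating \eqref{star} shows that, for large $j$, \eqref{small} holds with $k=cm^{1/2}/j$. Let $f$ be the product of $f_A$ with a fixed nonzero function in $C_c^\infty((0,1)^2)$. For $q=2,p'$, the norm $\|f\|_q$ is comparable to $|A|^{1/q}$. By Lemma~\ref{res} and \eqref{test},
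\[
\frac{\|\Delta^{1/2}f\|_p}{\|df\|_p}\geq c\,\frac{j^{-1}m^{1/2}|A|^{1/p}}{j\,m^{1-1/p}|A|^{1/p}}=c\,j^{-2}\,2^{j(\frac1p-\frac12)}\longrightarrow\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{Riesz}}
(i) Take $M$ from Theorem~\ref{gap} with $I=[2,\infty)$. We use the fact that a spectral gap and a reverse Riesz inequality together imply an $L^p$ Poincar\'e inequality (see \cite{Ar}). For $1<p<2$, interpolation between $L^1$ and $L^2$ gives $\|e^{-\tau\Delta}\|_{p\to p}\leq e^{-2\tau\mu_2^2/p'}$. So $\Delta^{-s}$ is bounded on $L^p$ for every $s>0$. The inequality $\|\Delta^sf\|_p\leq C\|df\|_p$ would then imply $\mu_p(M)>0$, which is false.

\medskip
For the other two parts, let $h^j$ be the metrics given by Proposition~\ref{links} for the surfaces $\Sigma_j^*$. Every annulus $\{t_0<t<2t_0\}$ in the cone over $h^j$ contains an open set as in Proposition~\ref{local}, with a universal bi-Lipschitz constant.

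\medskip
(ii) Fix a smooth even function $\Phi$ with $\Phi''<0$ and $\Phi(r)=r\log(1/r)$ for $r\geq1/2$. Fix also a smooth $\chi$, equal to $0$ near $0$ and to $1$ on $[1/4,\infty)$. On a filling of $h^j$ with $r_1$ and $|r_*|$ small, let
\[
\rho=\Phi_*(r):=\Phi(r-r_*\chi(r)).
\]
The function $\Phi_*$ is concave and nonincreasing on $[0,\infty)$. On $[0,2]$ it satisfies $\Phi_*''\leq-c$ and $\Phi_*'\leq-cr$, with $c$ independent of $j$. Since $\Hess r\geq r^{-1}(g-dr^2)$, the function $\rho$ is concave, and $\Hess\rho\leq-cg$ on $\Omega=\{\rho>0\}$. By \eqref{confcurv}, the Cartan--Hadamard manifold $X_j=\til\Omega$ has
\[
\til K\leq-2c\rho-c^2r^2\leq-c',
\]
with $c'>0$ independent of $j$. It contains a hyperbolic half-space, because \eqref{half} holds with $t_1=1$.

On $E_j=\{1/4\leq t\leq1/2\}$ the conformal factor is bounded above and below, uniformly in $j$. The manifold given by Lemma~\ref{glue} therefore satisfies the hypothesis of Proposition~\ref{local}, and it has $K\leq-\min(1,c')$. A rescaling gives $K\leq-1$.

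\medskip
(iii) We build a metric $dr^2+g_r$ on $\rr^n$ which is Euclidean near $0$ and then passes through the cones over $h^0,h^{j_0},h^{j_0+1},\dots$ in turn. Each transition is a fixed metric $dt^2+g_t$, given by the filling of $h^0$ or by Lemma~\ref{cone}, which we insert after dilation by a large factor $T_j$.

A transition metric is exactly conic for small and for large $t$. Hence it satisfies
\[
|K|\leq C_jt^{-2},\qquad g_t\leq C_jt^2g_{S^{n-1}}\qquad(t>0)
\]
for some constant $C_j$. These bounds are invariant under dilation. After insertion $t=r-r_*$, where $r_*$ depends only on the earlier steps. We can therefore choose the $T_j$ successively, each so large that, from the start of the corresponding transition onwards,
\[
|K|\leq\omega(r)r^{-2},\qquad d\Vol_{g_r}\leq\omega(r)r^{n-1}d\Vol_{S^{n-1}} .
\]
We also require each transition to leave intact an annulus $\{t_0<t<2t_0\}$, with $t_0\geq1$, of the preceding cone.

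The limit is a Cartan--Hadamard metric on $\rr^n$. It satisfies (iii) because $\omega$ is nondecreasing, and Proposition~\ref{local} applies to it. \qed

\end{document}
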